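\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Kirkman and Steiner systems with quasipolynomially many automorphisms for every large admissible order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirkman triple systems with about as many automorphisms as points are known when the order lies in certain congruence classes. We show that far more symmetry is available, at every large order and for Steiner systems of every strength. Given $k>t\geq2$, for all sufficiently large admissible $v$ the largest automorphism group of a Steiner system $S(t,k,v)$ has order $v^{\Theta(\log v)}$. The same holds for resolvable Steiner $2$-designs. The upper bound was known, and we supply the matching constructions. In particular, for every $v\equiv3 \pmod 6$ we construct a Kirkman triple system with at least $v^{\frac12\log_5v-5}$ automorphisms.

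Our systems have $O((\log v)^t)$ block-orbits. They are assembled by linear algebra from a finite list of ingredients, so that the block through $t$ given points can be computed deterministically in time polynomial in $\log v$.

\medskip\noindent
\textbf{Keywords.} Kirkman triple system; Steiner system; resolvable design; automorphism group; unitriangular group.
\end{abstract}

\section{Introduction}

Let $k>t\geq 2$. A {\it Steiner system} $S(t,k,v)$ consists of $v$ points and a family of $k$-subsets ({\it blocks}) covering each $t$-subset exactly once. It is {\it resolvable} if its blocks can be arranged into {\it parallel classes}, each partitioning the points. We regard the resolution as part of the structure, so automorphisms of a resolvable system must permute the classes. A {\it Kirkman triple system} KTS$(v)$ is a resolvable $S(2,3,v)$.

An $S(t,k,v)$ can exist only if $v$ is {\it admissible}, meaning that $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\leq i<t$. Keevash \cite{K1} proved that this suffices for large $v$; see also \cite{GKLO}. Ray-Chaudhuri and Wilson \cite{RW1} showed that the orders of the Kirkman triple systems are the integers $v\equiv3\pmod6$.

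These theorems do not say how symmetric the systems can be. Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite{BBGRT} found the first congruence classes of orders for which some KTS$(v)$ has nearly $v$ automorphisms, and observed that such a result for all orders was still far away. They also argued for symmetry as a route to explicit constructions, which the probabilistic existence proofs do not give. Here we take up the underlying question: given the parameters, how large can the automorphism group be? Our main result shows that the answer exceeds every fixed power of $v$, whatever the arithmetic nature of $v$.

\begin{thm}\label{main}
Let $k>t\geq2$. For every sufficiently large prime $p$ there is a constant $C$ such that the following hold for all admissible $v\geq C$.
\begin{itemize}
\item[\rm(i)] There is an $S(t,k,v)$ with a $p$-group of automorphisms of order at least
$$v^{\frac12\log_pv-C},$$
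having at most $C\log v$ orbits on points and at most $C(\log v)^t$ orbits on blocks.
\item[\rm(ii)] If $t=2$ and $k$ divides $v$, there is a resolvable system with such a group.
\end{itemize}
\end{thm}

Babai and Wilmes \cite{BW} proved that such a system has at most $v^{O(\log v)}$ automorphisms. Their bound is therefore sharp, up to the constant in the exponent, for all $t$ and $k$ and at every large admissible order.

\begin{cor}
For fixed $k>t\geq2$ and all large admissible $v$, the largest number of automorphisms of an $S(t,k,v)$ is $v^{\Theta(\log v)}$. The same is true of resolvable systems $S(2,k,v)$ for all large $v\equiv k\pmod{k(k-1)}$.
\end{cor}

For Kirkman triple systems we give an elementary construction with explicit constants.

\begin{thm}\label{mainKTS}
Let $M(v)$ be the largest number of automorphisms of a {\rm KTS}$(v)$. For every $v\equiv3\pmod6$,
$$v^{\frac12\log_5v-5}\ \leq\ M(v)\ \leq\ v^{\log_3v+1}.$$
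Moreover, $M(v)>v$ whenever $v>6\cdot10^5$.
\end{thm}

The proof of Theorem \ref{main} uses probability only to produce a finite list of ingredients, independent of $v$. Everything else is linear algebra, and this has the following consequence.

\begin{thm}\label{algorithm}
For fixed $k>t\geq2$ there is a deterministic algorithm with the following property. For every large admissible $v$ there is an $S(t,k,v)$ on $\{1,\dots,v\}$ such that, given $v$ and $t$ distinct points, the algorithm returns the block through them in time polynomial in $\log v$.
\end{thm}

Our group is the unitriangular group over $\F_p$. Its orbits on a projective space have sizes $1,p,p^2,\dots$, so by inflating different orbits by different bounded amounts we can prescribe the base-$p$ digits of the number of points. The main difficulty lies in the ingredients. They must be invariant under a group that is far from semiregular on points, so the known decomposition theorems do not apply to them directly. We distribute one representative of each orbit of $t$-sets at random among boundedly many hypergraphs. A sumset argument makes all of these divisible at once, and each is then decomposed by a theorem of Keevash \cite{K2}.

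Section \ref{survey} reviews earlier work and Section \ref{notation} fixes the notation. Section \ref{composition} reduces the problem to the ingredients. These are built directly for Kirkman triple systems in Section \ref{direct}, and in general in Sections \ref{tools} and \ref{ingredients}; a reader interested only in Theorem \ref{mainKTS} may skip the latter two. The theorems are proved in Section \ref{results}, and Section \ref{problems} lists open problems.

\section{A brief survey of Steiner systems with many automorphisms}\label{survey}

Peltesohn \cite{P} constructed a cyclic $S(2,3,v)$ for each admissible $v\neq9$. For Kirkman triple systems, the older constructions with about $v$ automorphisms require $v$ or $v-1$ to have a special factorization; see \cite[Section 2]{BBGRT}. In \cite{BBGRT} a group of order $v-3$, sharply transitive on all but three points, is obtained for several families of orders. They include $v\equiv39\pmod{72}$ and $v\equiv4^e48+3\pmod{4^e96}$.

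The upper bound $v^{O(\log v)}$ for Steiner $2$-designs is due to Babai and Wilmes \cite{BW} and to Chen, Sun and Teng \cite{CST}. It extends to each fixed $t$ on stabilizing $t-2$ points. Affine and projective spaces attain it, but only for special block sizes and a very sparse set of orders.

For Steiner triple systems, a lower bound of this shape at every large order follows from a theorem of Cameron \cite{Ca}: a system of order $w$ embeds in one of any admissible order $v>6w^2$ so that its automorphisms extend. Applied to binary projective spaces, this gives $v^{(1/4-o(1))\log_2v}$ automorphisms. Doyen and Kantor \cite{DK} prescribe the full group of a Steiner triple system of any large admissible order. Kantor \cite{Ka} prescribes a subgroup of odd order in an $S(2,k,v)$ with $v$ large in terms of $k$ and the group. These are the closest results to ours, and they concern neither resolutions nor $t\geq3$.

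Much less is known for larger $t$. There is no flag-transitive Steiner $6$-design \cite{Hu}, and Chee \cite{Ch} has recently obtained asymptotically optimal packings with prescribed groups. We know of no earlier infinite family of nontrivial Steiner systems with $t\geq4$ having more automorphisms than points.

Two ideas in Section \ref{composition} come from earlier work. Benson and Dukes \cite{BD} inflate the points of a finite geometry by unequal weights to obtain linear spaces of all large orders with bounded flats. Placing a design on one subspace from each orbit and transporting it by the group is a device used in \cite{Ka}.

\section{Notation and terminology}\label{notation}

Let $D$ be a family of $t$-sets. A {\it decomposition} of $D$ is a family of $k$-sets whose $t$-subsets partition $D$. We call $D$ {\it divisible} if, for each set $I$ with $|I|<t$, the number of members of $D$ containing $I$ is a multiple of $\binom{k-|I|}{t-|I|}$. Admissibility of $v$ says that $(k-i)\cdots(k-t+1)$ divides $(v-i)\cdots(v-t+1)$ for $0\le i<t$, so it depends only on $v$ modulo $k!$.

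A {\it linear space} is a set with a family of subsets of size at least two ({\it lines}) covering each pair exactly once. A $k$-GDD of type $g^uh^1$ is a set divided into $u$ {\it parts} of size $g$ and one of size $h$, with a decomposition into $k$-sets of the pairs meeting two parts. A TD$(k,a)$ is a $k$-GDD of type $a^k$.

Let $p$ be a prime, let $e_1,\dots,e_m$ be the standard basis of $V=\F_p^m$, and put $V_j=\spn{e_1,\dots,e_j}$. The {\it unitriangular group} $U_m$ consists of the linear maps $g$ with $ge_j\in e_j+V_{j-1}$ for all $j$. It has order $p^{m(m-1)/2}$. The {\it level} of a $1$-dimensional subspace $P$ is the least $j$ with $P\leq V_j$. Given positive integers $f,s_1,\dots,s_m$ and a set $F$ of size $f$, put
$$X=X(f;s_1,\dots,s_m)=F\ \cup\ \bigcup_{j=1}^m\{(P,a) : P\mbox{ has level }j,\ 1\leq a\leq s_j\}.$$
Thus
\begin{equation}\label{size}
|X|=f+s_1+s_2p+\dots+s_mp^{m-1}.
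\end{equation}
A {\it base} is a subspace of $V$ of dimension at most one. The base of a point is given by $\pi(P,a)=P$ and by $\pi(x)=0$ for $x\in F$. The points with a given base form a {\it fibre}. The {\it span} $\spn Z$ of $Z\subseteq X$ is the sum of the bases of its points. For a subspace $W$ we write $X(W)=\{x\in X:\pi(x)\leq W\}$.

The group $U_m$ acts faithfully on $X$, fixing $F$ pointwise and sending $(P,a)$ to $(gP,a)$. Distinct points of a fibre lie in distinct orbits.

\begin{rem}\label{fix}
Let $Z\subseteq X$ with $|Z|<p$, and suppose that $g\in U_m$ permutes the bases of the points of $Z$. Since $g$ has $p$-power order, it fixes each of these bases and every vector in them. Hence $g$ fixes $Z$ pointwise and is the identity on $\spn Z$.
\end{rem}

\begin{defn}
A $(t,k)$ {\it spanning design} of type $(f;s_1,\dots,s_d)$ over $\F_p$ is a $U_d$-invariant decomposition of the family of all $t$-subsets of $X(f;s_1,\dots,s_d)$ that span $\F_p^d$.
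\end{defn}

When $d=t$ no such subset meets $F$, so the value of $f$ is immaterial.

Finally, put $r_m=1+p+\dots+p^{m-1}$. Given an integer $u\geq0$, let $c=\lfloor u/r_m\rfloor$. Expanding $u-cr_m$ in base $p$ gives
\begin{equation}\label{digits}
u=c_1+c_2p+\dots+c_mp^{m-1}\qquad\mbox{with}\qquad c\leq c_j\leq c+p-1.
\end{equation}

\section{Two composition constructions}\label{composition}

\begin{prop}\label{glue}
Let $X=X(f;s_1,\dots,s_m)$ and $1\leq d\leq t$. Suppose that for each subset $J=\{j_1<\dots<j_d\}$ of $\{1,\dots,m\}$ there is a $(t,k)$ spanning design $\BB_J$ of type $(f;s_{j_1},\dots,s_{j_d})$. Then the $t$-subsets of $X$ whose span has dimension $d$ have a $U_m$-invariant decomposition with at most $\sum_J|\BB_J|$ block-orbits.
\end{prop}

\begin{proof}
Put $V_J=\spn{e_j:j\in J}$. The basis $e_{j_1},\dots,e_{j_d}$ identifies $X(V_J)$ with $X(f;s_{j_1},\dots,s_{j_d})$, and we place $\BB_J$ on this set. The stabilizer of $V_J$ in $U_m$ induces a subgroup of $U_d$, so it preserves $\BB_J$.

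A subspace $W$ of dimension $d$ has an echelon basis $u_1,\dots,u_d$ with $u_i\in e_{j_i}+V_{j_i-1}$, for a unique $J$. The map $g$ sending each $e_{j_i}$ to $u_i$ and fixing the other $e_j$ lies in $U_m$, and $gV_J=W$. By the previous paragraph, $\BB_W=g\BB_J$ is the same for all $g\in U_m$ with $gV_J=W$. It decomposes the $t$-sets with span $W$. The union of the families $\BB_W$ is as required.
\end{proof}

Let $R_k$ be the set of integers $\ell\geq2$ for which a resolvable $S(2,k,(k-1)\ell+1)$ exists. The next result is an invariant form of the construction of Ray-Chaudhuri and Wilson \cite{RW1,RW2}.

\begin{prop}\label{resolve}
Let $X=X(f;s_1,\dots,s_m)$, and let $\kappa\in R_k$ with $2<\kappa<p$. Suppose that
\begin{itemize}
\item[\rm(i)] for all $i<j$ there is a $(2,\kappa)$ spanning design of type $(f;s_i,s_j)$;
\item[\rm(ii)] for each $j$ there is a linear space on $f+s_j$ points with line sizes in $R_k$ which, if $f>1$, has a line of size $f$.
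\end{itemize}
Then $U_m$ acts faithfully on a resolvable $S(2,k,(k-1)|X|+1)$.
\end{prop}

\begin{proof}
Put the $j$-th space of (ii) on $F\cup\{1,\dots,s_j\}$, with $F$ as a line if $f>1$, and copy it onto $X(P)$ for every $P$ of level $j$. Add the blocks given by Proposition \ref{glue} with $t=d=2$. Counting $F$ only once, we obtain a $U_m$-invariant linear space on $X$ with line sizes in $R_k$. The stabilizer of each line fixes it pointwise. Indeed, a line either has fewer than $p$ points, or is $F$, or lies in a unique $X(P)$.

Take $(X\times\{1,\dots,k-1\})\cup\{\infty\}$ as the new point-set, and put $B_x=(\{x\}\times\{1,\dots,k-1\})\cup\{\infty\}$ for $x\in X$. For one line $L$ in each orbit, place a resolvable $S(2,k,(k-1)|L|+1)$ on $\bigcup_{x\in L}B_x$ so that its blocks through $\infty$ are the sets $B_x$. Transport it to the rest of the orbit by $U_m$. This is unambiguous because the stabilizer of $L$ acts trivially on $L$.

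The union of these systems, with each $B_x$ counted once, is an invariant Steiner system. For $x\in X$, let $\mathcal C_x$ be the union, over the lines $L$ through $x$, of the class containing $B_x$ in the system on $L$. The sets $\mathcal C_x$ form a resolution, and $g\mathcal C_x=\mathcal C_{gx}$ for all $g\in U_m$.
\end{proof}

\section{A direct construction}\label{direct}

We use Wilson's weighting construction \cite{CD}. Each point of a GDD is replaced by as many copies as its weight, and each block by a $4$-GDD whose parts are the inflated points. The result is a $4$-GDD on the inflated parts. We also use the existence of a TD$(6,a)$, and hence of a TD$(4,a)$, for every $a\geq23$ \cite{CD}.

\begin{lem}\label{small}
Let $a\geq23$.
\begin{itemize}
\item[\rm(i)] There is a $4$-GDD of type $(3a)^5$ with an automorphism of order $5$ permuting the parts cyclically.
\item[\rm(ii)] There is a $4$-GDD of type $(3a)^5(6b)^1$ for $0\leq b\leq a$.
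\end{itemize}
\end{lem}

\begin{proof}
(i) The translates of $\{0,1,3,7\}$ in $\Z_{15}$ form a $4$-GDD of type $3^5$. The map $x\mapsto x+3$ permutes its parts cyclically and fixes no block. Give every point weight $a$, put a TD$(4,a)$ on one block from each orbit, and transport it along the orbit.

(ii) Take one class of a KTS$(15)$ as the parts, and adjoin a new point to the blocks of each of the other six classes. This gives a $4$-GDD of type $3^56^1$. In a TD$(6,a)$, give weight $3$ to the points of five parts, weight $6$ to $b$ points of the sixth, and weight $0$ to the rest. Fill in the blocks with the types $3^5$ and $3^56^1$.
\end{proof}

\begin{thm}\label{five}
If $a\geq23$ and $1\leq b\leq4a$, there is a $(2,4)$ spanning design of type $(f;6b,15a)$ over $\F_5$.
\end{thm}

\begin{proof}
We need a $4$-GDD of type $(15a)^5(6b)^1$ with an automorphism of order $5$ that permutes the first five parts cyclically and fixes the last one pointwise. Start from the TD$(6,5)$ with parts $\{i\}\times\Z_5$, for $i\in\Z_5\cup\{\infty\}$, and blocks
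$$L_{\alpha,\beta}=\{(i,\alpha i+\beta):i\in\Z_5\}\cup\{(\infty,\alpha)\},\qquad \alpha,\beta\in\Z_5.$$
Let $\tau$ send $(i,y)$ to $(i+1,y)$ and fix each $(\infty,\alpha)$. Then $\tau L_{\alpha,\beta}=L_{\alpha,\beta-\alpha}$.

Write $b=b_1+\dots+b_4$ with $0\leq b_\alpha\leq a$. Give weight $0$ to $(\infty,0)$, weight $6b_\alpha$ to $(\infty,\alpha)$ for $\alpha\neq0$, and weight $3a$ to all other points. Extend $\tau$ so that it preserves the numbering of the copies. On each fixed block $L_{0,\beta}$ put a $\tau$-invariant GDD from Lemma \ref{small}(i). For $\alpha\neq0$, put a GDD from Lemma \ref{small}(ii) on $L_{\alpha,0}$, and put its images under the powers of $\tau$ on the other four blocks $L_{\alpha,\beta}$.
\end{proof}

\section{Three auxiliary results}\label{tools}

A {\it complex} is a family of sets, called {\it faces}, that is closed under taking subsets. A $j$-face is a face of size $j$. In this section and the next, $k>t\geq2$ are fixed and
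$$z=k\cdot2^{50k^3}.$$

\begin{thm}[Keevash \cite{K2}]\label{keevash}
For every $\omega>0$ there are $\eta>0$ and $n_0$ with the following property. Let $\Phi$ be a complex with $n\geq n_0$ vertices, and let $D$ be a divisible family of $t$-faces. Suppose that
\begin{itemize}
\item[\rm(a)] for every set $Z$ of at most $z$ vertices there are at least $\omega n$ vertices $y\notin Z$ such that $I\cup\{y\}\in\Phi$ for all faces $I\subseteq Z$, and $I\cup\{y\}\in D$ for all $(t-1)$-faces $I\subseteq Z$;
\item[\rm(b)] the $k$-faces all of whose $t$-subsets are in $D$ can be given weights in $[\omega n^{t-k},\omega^{-1}n^{t-k}]$ so that, for each $T\in D$, those containing $T$ have total weight in $[1-\eta,1+\eta]$.
\end{itemize}
Then $D$ has a decomposition.
\end{thm}

This is the non-partite case, with $H$ the complete $t$-graph on $k$ vertices, of \cite[Theorem 7.8]{K2}. To translate, replace $\Phi$ by the labelled complex of all bijections from subsets of $\{1,\dots,k\}$ onto faces. An extension of rank $h=2^{50k^3}$ has at most $z$ vertices, and (a) lets us embed them one at a time. So $\Phi$ and $(\Phi,D)$ are $(\omega^z,h)$-extendable in the sense of \cite{K2}. Condition (b), with the weights divided by $k!$, is the regularity hypothesis there.

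The next lemma is the usual correction of weights by local gadgets, as in \cite{BKLMO}.

\begin{lem}\label{fractional}
There is $\varepsilon=\varepsilon(t,k)\in(0,\frac12)$ with the following property. Let $\GG$ be a family of subsets of an $n$-set, closed under taking subsets of size at least $t$. Suppose that for each $Z\in\GG$ with $t\leq|Z|<k+t$, all but at most $\varepsilon n$ points $y$ satisfy $y\notin Z$ and $Z\cup\{y\}\in\GG$. Put $w_0=(k-t)!\,n^{t-k}$. Then the $k$-sets $Q\in\GG$ have weights $w(Q)\in[w_0/2,2w_0]$ such that $\sum_{Q\supset T}w(Q)=1$ for every $t$-set $T\in\GG$.
\end{lem}

\begin{proof}
Under the constant weight $w_0$, a $t$-set $T\in\GG$ receives total weight $1-\lambda_T$, where $0\leq\lambda_T\leq k\varepsilon$. The inclusion matrix of the $t$-subsets against the $k$-subsets of a $(k+t)$-set $Z$ is nonsingular \cite{Go}. So for $T\subset Z$ there is a real weighting $\psi_{T,Z}$ of the $k$-subsets of $Z$, bounded in terms of $k$, that gives total weight $1$ to $T$ and $0$ to every other $t$-set.

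For each $T$, add $\lambda_T$ times the average of $\psi_{T,Z}$ over the $(k+t)$-sets $Z\in\GG$ containing $T$. All the totals are now $1$. For small $\varepsilon$ each average is over at least $n^k/(2\,k!)$ sets, and a given $Q$ is affected by at most $\binom{k+t}{t}n^t$ pairs $(T,Z)$. Its weight thus changes by at most $\varepsilon n^{t-k}$ times a constant depending on $k$. This is at most $w_0/2$ if $\varepsilon$ is small enough.
\end{proof}

The last tool is a result on additive bases of the kind proved in \cite{ALM,LMP}. We write $hB$ for the sum of $h$ copies of a set $B$.

\begin{lem}\label{sumset}
Let $B_1,\dots,B_{2\ell}$ be subsets of a finite abelian group $H$ with $hB_j=H$ for all $j$. If $e^{\ell/h}>\log_2|H|$, then $B_1+\dots+B_{2\ell}=H$.
\end{lem}

\begin{proof}
Pl\"unnecke's inequality \cite{TV} states that $|hB|\leq(|Y+B|/|Y|)^h|Y|$ for nonempty $Y$ and $B$. It gives $|H|/|Y+B_j|\leq(|H|/|Y|)^{1-1/h}$. Starting from $Y=\{0\}$, we see that each of $B_1+\dots+B_\ell$ and $B_{\ell+1}+\dots+B_{2\ell}$ contains more than half of $H$. The sum of two such sets is $H$.
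\end{proof}

\section{The existence of spanning designs}\label{ingredients}

This section is devoted to the following result.

\begin{thm}\label{SD}
For every prime $p\geq p_0(t,k)$ there is $s_0$ with the following property. Let $s\geq s_0$ and $1\leq d\leq t$. Let $f\in[s/p,2s/p]$ be admissible, and let $s_1,\dots,s_d\in[s,2s]$ be multiples of $k!$. Then there is a $(t,k)$ spanning design of type $(f;s_1,\dots,s_d)$ over $\F_p$.
\end{thm}

Take $\varepsilon$ from Lemma \ref{fractional}, put $N=t\,5^z+k$, and choose $p_0$ larger than both $2^N$ and $12\cdot5^z/\varepsilon$. Asymptotic notation refers to $s\to\infty$ with $t,k,p$ fixed. Write
$$V=\F_p^d,\qquad \Gamma=U_d,\qquad X=X(f;s_1,\dots,s_d),\qquad n=|X|.$$
The $t$-subsets of $X$ spanning $V$ will be called {\it edges}. By Remark \ref{fix}, every $\Gamma$-orbit of edges has size $|\Gamma|$. Every fibre, including $F$, has $\Theta(s)$ points. Since $n\geq sp^{d-1}$, we have
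\begin{equation}\label{proper}
|X(W)|\leq6n/p\qquad\mbox{for every proper subspace }W.
\end{equation}

\subsection{Adding a point in general position}

\begin{lem}\label{free}
For each $Z\subseteq X$ with $|Z|\leq z$ there is a family $\WW(Z)$ of at most $5^z$ proper subspaces of $V$, including all proper spans of subsets of $Z$, with the following property. Call a point $y$ {\rm free over} $Z$ if $y\notin\Gamma Z$ and $\pi(y)$ lies in no member of $\WW(Z)$. Let $y$ be free over $Z$, and let $R,R'$ be distinct $(t-1)$-subsets of $Z$ such that $R\cup\{y\}$ and $R'\cup\{y\}$ are edges in the same orbit. Then $R$ and $R'$ are in the same orbit and span the same hyperplane.
\end{lem}

\begin{proof}
Start with the proper spans of subsets of $Z$. Consider each ordered pair $(R,R')$ of distinct $(t-1)$-subsets of $Z$ in the same orbit, with $\dim\spn R\geq d-1$. Choose $\gamma_0\in\Gamma$ with $\gamma_0R=R'$. Let $W=0$ if $\spn R=V$, and otherwise let $W$ be the largest $V_j$ contained in $\spn R$. Add the subspace
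$$W'=\{u\in V:(\gamma_0-1)u\in W\}$$
to $\WW(Z)$ if it is proper. In all we have at most $2^z+4^z\leq5^z$ subspaces.

Now let $y,R,R'$ be as in the statement, with $\gamma(R\cup\{y\})=R'\cup\{y\}$. As $y\notin\Gamma Z$, we have $\gamma y=y$ and $\gamma R=R'$, so $(R,R')$ is one of the pairs above. By Remark \ref{fix}, $\sigma=\gamma_0^{-1}\gamma$ is the identity on $\spn R$. It follows that $(\sigma-1)V\leq W$. This is clear if $\spn R=V$. Otherwise $W=V_j$ and $V=\spn R+\spn{e_{j+1}}$, while $(\sigma-1)e_{j+1}\in V_j$.

For $u\in\pi(y)$ we therefore have $u=\gamma_0\sigma u\equiv\gamma_0u\pmod W$. Thus $\pi(y)\leq W'$, and $W'=V$ because $y$ is free. If $\spn R=V$ this means $\gamma_0=1$, contrary to $R\neq R'$. So $\spn R$ is a hyperplane. It contains $W$, and $\gamma_0$ is trivial on $V/W$. Hence $\spn{R'}=\gamma_0\spn R=\spn R$.
\end{proof}

By (\ref{proper}), at most $6\cdot5^zn/p+z|\Gamma|\leq\varepsilon n$ points fail to be free over a given $Z$. We first ignore the group.

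\begin{lem}\label{plain}
The family of all edges has a decomposition.
\end{lem}

\begin{proof}
Let $I\subseteq X$ with $|I|=i<t$. By M\"obius inversion in the lattice of subspaces, the number of edges containing $I$ is an integer combination of the numbers $\binom{|X(W)|-i}{t-i}$ with $W\geq\spn I$. Each $|X(W)|$ is congruent to $f$ modulo $k!$, and so is admissible. Hence the family of edges is divisible.

Let $\Phi$ consist of the sets $Z$ such that $\dim\spn I\geq|I|-t+d$ for all $I\subseteq Z$ with $|I|\leq t$. Its $t$-faces are the edges, and it has at least $n-f$ vertices. If $y$ is free over $Z$ and $I\subseteq Z$, then $\dim\spn{I\cup\{y\}}=\min(d,\dim\spn I+1)$. So adding $y$ to a face contained in $Z$ gives a face. This verifies (a) of Theorem \ref{keevash}, and Lemma \ref{fractional} gives (b).
\end{proof}

If $d=1$ then $\Gamma$ is trivial and Theorem \ref{SD} follows. From now on let $d\geq2$.

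Call a set of at least $t$ points {\it good} if its $t$-subsets are edges lying in distinct orbits. Two distinct $(t-1)$-subsets of a good set cannot span the same hyperplane, since their union contains an edge. Also, if $y\notin\Gamma Z$, no edge through $y$ is in the orbit of a subset of $Z$. By Lemma \ref{free}, if $Z$ is good, $|Z|\leq z$ and $y$ is free over $Z$, then $Z\cup\{y\}$ is good. Lemma \ref{fractional} now gives weights on the good $k$-sets $Q$ with
\begin{equation}\label{w}
w(Q)=\Theta(s^{t-k}),\qquad\quad \sum_{Q\supset T}w(Q)=1\quad\mbox{for every edge }T.
\end{equation}

\subsection{Charts}

The exceptional pairs $R,R'$ of Lemma \ref{free} can prevent a set of orbit representatives from satisfying (a). We therefore work in smaller complexes that contain no such pairs.

\begin{defn}
A {\it chart} is a multiset $A$ of $N$ bases, any $t$ of which span $V$. Its complex $\Phi_A$ consists of the subsets of $X$ whose multiset of bases is contained in $A$.
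\end{defn}

A proper subspace contains at most $t-1$ members of a chart, counted with multiplicity. There are $O(1)$ charts, each $\Phi_A$ has $\Theta(s)$ vertices, and its $t$-faces are edges.

\begin{lem}\label{charts}
{\rm(i)} Every $k$-set whose $t$-subsets are all edges is a face of some $\Phi_A$.

{\rm(ii)} Let $A$ be a chart and $|Z|\leq z$. There is a fibre in which all but $O(1)$ points $y$ have the following properties: $y$ is free over $Z$; the set $I\cup\{y\}$ is a face of $\Phi_A$ for every face $I\subseteq Z$; and the edges $R\cup\{y\}$, for the $(t-1)$-faces $R\subseteq Z$ of $\Phi_A$, lie in distinct orbits.
\end{lem}

\begin{proof}
(i) Enlarge the multiset of bases of the $k$-set one member at a time, choosing the new base outside all proper subspaces spanned by earlier members. This is possible since there are at most $2^N<p$ such subspaces, and these cannot cover $V$. Any $t$ members still span $V$.

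(ii) The subspaces in $\WW(Z)$ contain at most $(t-1)5^z<N$ members of $A$. Choose $P\in A$ lying in none of them, and let $y\notin\Gamma Z$ have base $P$. Then $y$ is free over $Z$. Since $d\geq2$, the base of each point of $Z$ belongs to $\WW(Z)$ and so differs from $P$. This gives the second property.

Suppose that the third fails for $R\neq R'$. By Lemma \ref{free}, $R'=\gamma R$ for some $\gamma\in\Gamma$, and both sets span the same hyperplane. That hyperplane contains at most $t-1$ members of $A$, so $R$ and $R'$ have the same multiset of bases. Remark \ref{fix} then gives $\gamma R=R$, a contradiction.
\end{proof}

A {\it placement} of an orbit of edges is a pair $(A,T)$, where $A$ is a chart and $T\in\Phi_A$ belongs to the orbit. Each orbit has $O(1)$ placements. For a good $k$-set $Q$, let $\nu(Q)\geq1$ be the number of charts $A$ with $Q\in\Phi_A$. For good $k$-faces $Q$ and $t$-faces $T$ of $\Phi_A$, define
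$$w_A(Q)=\frac{w(Q)}{|\Gamma|\,\nu(Q)},\qquad\quad \rho(A,T)=\sum_{Q\supset T}w_A(Q),$$
where the sum is over good $k$-faces of $\Phi_A$.

By (\ref{w}), $\sum_A\rho(A,T)=1/|\Gamma|$ for each edge $T$. So $\rho$ is a probability distribution on the placements of each orbit. Applying Lemma \ref{charts}(ii) $k-t$ times shows that each $t$-face of $\Phi_A$ lies in $\Theta(s^{k-t})$ good $k$-faces. Hence $\rho(A,T)=\Theta(1)$, and
\begin{equation}\label{wtilde}
\widetilde w_A(Q):=w_A(Q)\prod_{T\subset Q,\ |T|=t}\rho(A,T)^{-1}=\Theta(s^{t-k}).
\end{equation}

\subsection{Placing most orbits at random}

Put $\ell=\lceil(\log s)^2\rceil$ and treat the orbits of edges independently, as follows. An orbit receives at most one {\it mark} from $\{1,\dots,2\ell\}$, each with probability $(\log s)^{-3}$. An unmarked orbit is given a random placement with distribution $\rho$. An edge carries the mark of its orbit. Let $D_A^0$ be the set of edges $T$ for which the placement $(A,T)$ is chosen.

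Given an edge $T=\{x_1,\dots,x_t\}$, distinct points $y_1,\dots,y_t$ outside $T$, and $S\subseteq\{1,\dots,t\}$, let $T_S$ be obtained from $T$ by replacing $x_i$ with $y_i$ for all $i\in S$.

\begin{lem}\label{random}
For large $s$ there is an outcome with the following properties, the error terms being uniform.
\begin{itemize}
\item[\rm(P1)] Every $(t-1)$-set lies in $o(s)$ marked edges.
\item[\rm(P2)] Each pair $\Phi_A,D_A^0$ satisfies {\rm(a)} of Theorem \ref{keevash}, with $\omega>0$ independent of $s$.
\item[\rm(P3)] For every $t$-face $T$ of every $\Phi_A$, the good $k$-faces $Q\supset T$ whose $t$-subsets other than $T$ all lie in $D_A^0$ have total $\widetilde w_A$-weight $1+o(1)$.
\item[\rm(P4)] For every edge $T$ and mark $j$, the points $y_i$ can be chosen with $\pi(y_i)=\pi(x_i)$ so that $T_S$ has mark $j$ for all $S\neq\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
There are polynomially many conditions in all. We show that each fails with probability $\exp(-\Omega(s^{1/3}))$. We use the bounded differences inequality \cite{Mc}: if changing the $i$-th of several independent variables alters a function by at most $c_i$, the function deviates from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/\sum c_i^2)$.

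(P1) The count has mean $O(s/\log s)$. It depends on $O(s)$ orbits, each contributing at most $|\Gamma|$. Take $\lambda=s^{2/3}$.

(P2) Fix $A$ and $Z$, and consider the $\Theta(s)$ points $y$ given by Lemma \ref{charts}(ii). For each of them, the edges $R\cup\{y\}$ lie in distinct orbits, so they all belong to $D_A^0$ with probability $\Omega(1)$. The points $y$ lie in distinct orbits, none meeting $Z$. These events therefore involve disjoint sets of edge-orbits and are independent. So $\Omega(s)$ of them occur with the required probability.

(P3) The edges in a good set lie in distinct orbits, and an orbit is marked with probability $o(1)$. By (\ref{wtilde}), the total weight has mean
$$(1-o(1))\sum_{Q\supset T}\frac{w_A(Q)}{\rho(A,T)}=1-o(1).$$
For an orbit, let $j\geq1$ be the least value of $|T'\setminus T|$ over its edges $T'\neq T$. Only $O(s^{k-t-j})$ sets $Q\supset T$ contain such an edge, so the orbit affects the total by $O(s^{-j})$. There are $O(s^j)$ orbits with a given $j$. Hence $\sum c_i^2=O(1/s)$, and we take $\lambda=s^{-1/3}$.

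(P4) Each fibre meets $\Theta(s)$ orbits of points. So we can find $\Omega(s)$ tuples $(y_1,\dots,y_t)$ with the required bases, such that all their entries lie in different orbits, none meeting $T$. The resulting sets $T_S$ with $S\neq\emptyset$ are edges in pairwise different orbits. The tuples thus succeed independently, each with probability at least $(\log s)^{-3\cdot2^t}$.
\end{proof}

\subsection{Placing the marked orbits}

Fix such an outcome. Once the marked orbits have also been placed, let $D_A\supseteq D_A^0$ denote the set of edges $T$ for which $(A,T)$ is chosen.

\begin{lem}\label{divisible}
The marked orbits can be placed so that every $D_A$ is divisible.
\end{lem}

\begin{proof}
Consider the finite abelian group
$$\Lambda=\bigoplus_{(A,I)}\Z\Big/\tbinom{k-|I|}{t-|I|}\Z,$$
where $A$ runs over the charts and $I$ over the subsets of $X$ with $|I|<t$. Its exponent divides $k!$, and $\log_2|\Lambda|=O(s^{t-1})$. For a placement $(A,T)$, let $\delta(A,T)\in\Lambda$ have entry $1$ at each $(A,I)$ with $I\subset T$, and $0$ elsewhere. We must make the sum of $\delta$ over the chosen placements vanish.

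Place the marked orbits provisionally in any way, and let $\xi$ be the resulting sum. Let $H\leq\Lambda$ be generated by the differences $\delta(A,T)-\delta(A',T')$ of two placements of the same orbit, marked or not.

\smallskip\noindent
{\it Step 1: $\xi\in H$.} Take the decomposition from Lemma \ref{plain}. By Lemma \ref{charts}(i), we can assign to each block $Q$ a chart $A_Q$ with $Q\in\Phi_{A_Q}$. The definition of $\Lambda$ gives $\sum_{T\subset Q}\delta(A_Q,T)=0$. Sum this over all blocks. Each orbit contributes exactly $|\Gamma|$ placements, so $|\Gamma|\xi\in H$. Since $|\Gamma|$ is coprime to $k!$, we get $\xi\in H$.

\smallskip\noindent
{\it Step 2: for each $j$, the differences coming from orbits with mark $j$ generate $H$.} We use the octahedra of Graver and Jurkat \cite{GJ}. Let $(A,T)$ and $(A',\gamma T)$ be two placements of any orbit, and take the points $y_i$ given by (P4). Each $T_S$ has the same bases as $T$, so $(A,T_S)$ and $(A',\gamma T_S)$ are placements of one orbit. A set $I$ with $|I|<t$ misses some pair $\{x_i,y_i\}$. Hence
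$$\sum_S(-1)^{|S|}\delta(A,T_S)=0=\sum_S(-1)^{|S|}\delta(A',\gamma T_S).$$
Subtracting expresses $\delta(A,T)-\delta(A',\gamma T)$ in terms of the differences with $S\neq\emptyset$, all of which have mark $j$.

\smallskip\noindent
{\it Step 3.} For a marked orbit $o$, let $\Delta_o\subseteq H$ be the set of changes in $\xi$ obtainable by choosing its placement anew. Then $0\in\Delta_o$ and $|\Delta_o|\leq b$ for a constant $b$. Let $B_j$ be the sum of the sets $\Delta_o$ over the orbits with mark $j$. By Step 2, each element of $H$ is a combination of the elements of these sets with coefficients in $\{0,\dots,k!-1\}$. Thus $hB_j=H$ for $h=k!\,b$.

For large $s$ we have $e^{\ell/h}>\log_2|H|$. By Step 1 and Lemma \ref{sumset}, $-\xi\in B_1+\dots+B_{2\ell}$. So there are placements of the marked orbits that change the sum to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SD}]
Place the marked orbits as in Lemma \ref{divisible}, and fix a chart $A$. The family $D_A$ is divisible, and it satisfies (a) by (P2).

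As $D_A$ has at most one edge from each orbit, every $k$-face $Q$ of $\Phi_A$ with all its $t$-subsets in $D_A$ is good. Give it the weight $\widetilde w_A(Q)=\Theta(s^{t-k})$, and let $T\in D_A$. By (P3), the faces $Q\supset T$ whose other edges are unmarked have total weight $1+o(1)$. Only $o(s^{k-t})$ sets $Q\supset T$ contain a marked edge $T'\neq T$: if a point of $T'\setminus T$ is chosen last, (P1) leaves $o(s)$ choices for it. These sets have total weight $o(1)$, so (b) holds for large $s$.

By Theorem \ref{keevash}, each $D_A$ has a decomposition. Together, these decompositions cover exactly one edge from each orbit, and cover it once. Since $\Gamma$ acts freely on the edges, the images of their blocks under $\Gamma$ cover every edge exactly once. They form the required spanning design.
\end{proof}

\section{Main results}\label{results}

\subsection{Steiner systems}\label{steiner}

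\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $p\geq p_0(t,k)$, and take $s_0\geq4\,k!\,p$ as in Theorem \ref{SD}. We also take $s_0$ so large that an $S(t,k,f)$ exists for every admissible $f\geq s_0/p$ \cite{K1}.

Given a large admissible $v$, let $m$ be the largest integer with $2s_0r_m\leq v$, and put $s=2v/(3r_m)$. Then
$$s_0\leq s\leq2(p+1)s_0\qquad\mbox{and}\qquad m=\log_pv-O(1).$$
Choose $f\in[s/p,2s/p]$ with $f\equiv v\pmod{k!}$, so that $f$ is admissible. Apply (\ref{digits}) to $u=(v-f)/k!$ and put $s_j=k!\,c_j$. We have
$$|s_j-3s/2|\leq f+k!\,p\leq s/2,$$
so $s_j\in[s,2s]$. By (\ref{size}), the set $X=X(f;s_1,\dots,s_m)$ has $v$ points.

Put an $S(t,k,f)$ on $F$; it covers the $t$-sets with span $0$. For $1\leq d\leq t$, Theorem \ref{SD} and Proposition \ref{glue} give an invariant decomposition of the $t$-sets whose span has dimension $d$. The union is an $S(t,k,v)$ on which $U_m$ acts faithfully, and
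$$|U_m|=p^{m(m-1)/2}\geq v^{\frac12\log_pv-O(1)}.$$
Since $s$ is bounded independently of $v$, there are $f+\sum s_j=O(m)$ point-orbits and $O(m^t)$ block-orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Fix $p$. As $s$ is bounded, the construction above uses only finitely many values of $f$ and finitely many types of spanning design. Store one design for each in a table, which depends only on $t$ and $k$.

From $v$ we compute $m$, the least possible $f$, and the $s_j$. We number the points of $F$ first, and then the others level by level, reading a vector of $e_j+V_{j-1}$ as an integer in base $p$. This numbering and its inverse take time polynomial in $\log v$.

If the $t$ given points lie in $F$, their block is in the table. Otherwise, Gaussian elimination gives the set $J$ and the basis $u_1,\dots,u_d$ of their span, as in Proposition \ref{glue}. We express the points in this basis, look up their block in $\BB_J$, and map it back.
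\end{proof}

\subsection{Resolvable Steiner $2$-designs}

We need three known results.
\begin{itemize}
\item The set $R_k$ contains all large $\ell\equiv1\pmod k$ \cite{RW2}.
\item Let $\mathcal K$ be a finite set of integers greater than $1$. A linear space on $n$ points with line sizes in $\mathcal K$ exists for all large $n$ such that $\gcd\{\ell-1:\ell\in\mathcal K\}$ divides $n-1$ and $\gcd\{\ell(\ell-1):\ell\in\mathcal K\}$ divides $n(n-1)$ \cite{W}.
\item For large such $n$, the proportions of pairs covered by lines of each size can be prescribed to any fixed accuracy \cite{CR}. In particular, every size in $\mathcal K$ can be made to occur.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $\kappa>k$ with $\kappa\equiv1\pmod k$ such that $R_k$ contains every $\ell\geq\kappa$ with $\ell\equiv1\pmod k$. Let $p\geq p_0(2,\kappa)$ and let $s_0$ be large. The hypotheses give $v=(k-1)r+1$ with $r\equiv1\pmod k$.

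Choose $f\equiv r\pmod{\kappa!}$ with $\kappa\leq f<\kappa+\kappa!$. Then $f\in R_k$, and $f\leq s_0/p$ for large $s_0$. Define $m$, $s$ and the $s_j$ as in Subsection \ref{steiner}, with $r$ and $\kappa$ in place of $v$ and $k$. The $s_j$ are multiples of $\kappa!$ in $[s,2s]$, and $|X(f;s_1,\dots,s_m)|=r$.

Condition (i) of Proposition \ref{resolve} holds by Theorem \ref{SD}, because $f$ is immaterial when $d=t=2$. For (ii), take $\mathcal K=\{\kappa,\kappa+k,\kappa+2k,f\}$ and $n=f+s_j$, which has the form $\kappa+ak$. The first greatest common divisor divides $k$, and hence $n-1$. The second divides $n(n-1)$, since a quadratic polynomial in $a$ is an integer combination of its values at $a=0,1,2$. There are finitely many possible $f$, so for large $s_0$ the required linear spaces exist.

Proposition \ref{resolve} gives a resolvable $S(2,k,v)$ with a faithful action of $U_m$, where $m=\log_pv-O(1)$. The linear space in its proof has $O(m)$ point-orbits, $O(m^2)$ line-orbits and lines of bounded size. The bounds on the orbits follow.
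\end{proof}

\subsection{Kirkman triple systems}

\begin{proof}[Proof of the lower bounds in Theorem \ref{mainKTS}]
For $v\leq5^{10}$ the displayed lower bound is at most $1$, so we may assume $v>6\cdot10^5$. Take $p=5$. Since $r=(v-1)/2\equiv1\pmod3$, we can write
$$r=f+6e+30u\qquad\mbox{with}\quad f\in\{1,4\},\quad 0\leq e\leq4.$$
Let $m$ be the largest integer with $12r_m\leq u$. As $12r_5=9372\leq u$, we have $m\geq5$. Apply (\ref{digits}) to $u$, so that $c\geq12$. Put $s_1=30c_1+6e$ and $s_j=30c_j$ for $j\geq2$. Then $|X(f;s_1,\dots,s_m)|=r$.

We apply Proposition \ref{resolve} with $k=3$ and $\kappa=4$. By \cite{RW1}, $R_3$ contains every $\ell\geq4$ with $\ell\equiv1\pmod3$. For $i<j$, write $s_j=15a$ and $s_i=6b$. Then $a\geq2c\geq24$ and $b\leq5c+24\leq8c\leq4a$, so (i) follows from Theorem \ref{five}. If $f=1$, a single line satisfies (ii). If $f=4$, we use the fact that for every $n\geq22$ with $n\equiv1\pmod3$ there is a linear space on $n$ points whose lines have size $4$, except for at most one of size $7$ \cite{Ha,Br}.

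Thus $M(v)\geq5^{m(m-1)/2}$. The maximality of $m$ gives $u\leq3\cdot5^{m+1}-4$, whence $v<900\cdot5^m<5^{m+9/2}$. With $L=\log_5v$ we obtain
$$\frac{m(m-1)}2>\frac{(L-9/2)(L-11/2)}2>L\Big(\frac L2-5\Big).$$
Also $m(m-1)/2\geq m+5>L$ because $m\geq5$. These are the two lower bounds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{mainKTS}]
We refine the usual argument with a chain of subsystems. The systems of orders $3$ and $9$ have $6$ and $432$ automorphisms, so let $v\geq15$. The fixed points of a group of automorphisms form a Steiner subsystem, and a subsystem is more than twice as large as any of its proper subsystems.

Call a nonempty subsystem $Y$ {\it closed} if every class with a block inside $Y$ restricts to a partition of $Y$ into blocks. Single points and the whole system are closed. If $Y\subsetneq Y'$ are closed, then $|Y'|\geq3|Y|$. Indeed, the class of a block joining $Y$ to $Y'\setminus Y$ partitions $Y'$ and has no block inside $Y$, so each of its blocks meets $Y$ at most once.

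Let $Y$ be a proper closed subsystem. In its pointwise stabilizer, fix one more point; this has index at most $v$. Suppose that the fixed set of the current group is not closed. Then some class has a block inside the fixed set and another block meeting it in exactly one point. The group preserves this class, and hence the second block. Fixing that block pointwise has index $2$ and enlarges the fixed set.

After $c\geq0$ such steps the fixed set is a closed subsystem $Y'$. We have $|Y'|/|Y|\geq\max(3,2^{c+1})$, and the total index is at most $2^cv$. We claim that
$$2^cv\leq v^{\log_3(|Y'|/|Y|)}.$$
This is clear for $c=0$. For $c\geq1$ it follows from $(c+1)\log_32-1\geq c(2\log_32-1)$ and $15^{2\log_32-1}>2$. Start with a single point, whose stabilizer has index at most $v$, and repeat until all points are fixed. Multiplying the indices gives the bound $v\cdot v^{\log_3v}$.
\end{proof}

\begin{rem}
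For $v=3^n$, the lines of the affine space over $\F_3$ form a KTS$(v)$ with more than $\frac12v^{\log_3v+1}$ automorphisms. So the upper bound is attained within a factor $2$ infinitely often.
\end{rem}

\section{Open problems}\label{problems}

We have not determined the constant in the exponent at the least favourable orders. By Theorem \ref{mainKTS}, the lower limit of $\ln M(v)/(\ln v)^2$ lies between $1/(2\ln5)$ and $1/\ln3$.

\begin{prob}
Determine this lower limit.
\end{prob}

The prime $p_0(t,k)$ in our proof is enormous, whereas $p=5$ suffices for Kirkman triple systems.

\begin{prob}
Does Theorem \ref{main} hold for every prime $p>k$?
\end{prob}

Resolutions for $t\geq3$ and large sets lead to partite decompositions. There the group $\Lambda$ of Lemma \ref{divisible} is no longer finite.

\begin{prob}
Extend Theorem \ref{main} to resolvable systems with $t\geq3$ and to large sets of Kirkman triple systems.
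\end{prob}

\begin{prob}
Is $M(v)\geq v$ also for all $v\equiv3\pmod6$ below $6\cdot10^5$?
\end{prob}

\end{document}
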